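\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sugihara Algebras: Admissibility Algebras without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabrer and Priestley determined, for each finite Sugihara chain, the smallest algebra that tests the admissible rules of the quasivariety generated by the chain. They did so by constructing two families of strong natural dualities and running the Test Spaces Method on each. We give a short, self-contained proof of their theorem, minimality included. It uses no duality and treats chains of odd and even size together. An explicit substitution embeds the algebra in a free algebra. Minimality follows because the identity is the only endomorphism that separates a certain pair of elements.
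\end{abstract}

\section{Introduction}\label{sec:intro}

Sugihara algebras are the algebraic models of the relevant logic R-mingle \cite{AB75,Du70}. Our subject is the quasivariety $\SA_k$ generated by the $k$-element Sugihara chain $\Z_k$, and the smallest algebra on which its admissible rules can be checked.

The admissible rules of a quasivariety are those that hold in its free algebras, and these algebras are usually very large. Metcalfe and R\"othlisberger \cite{MR13} showed that, when the quasivariety is finitely generated, there is a unique minimal set of finite algebras that can take their place. If this set has just one member, that member is called the \emph{admissibility algebra}. Cabrer, Freisberg, Metcalfe and Priestley \cite{CFMP} translated the search for the set into the language of natural dualities, so obtaining the Test Spaces Method.

Cabrer and Priestley \cite{CP} used this method to prove that every $\SA_k$ has an admissibility algebra $\B_k$, which they described explicitly. It has $3\cdot2^n-4$ elements if $k=2n$ and $5\cdot 2^n-4$ elements if $k=2n+1$. Their proof finds generators for the partial endomorphisms of $\Z_k$, classifies the piggyback relations, deduces a strong duality, finds a test space and computes its dual. Each stage is carried out once for odd $k$ and once for even $k$. In their last section they observe that, with the embedding of $\B_k$ in a free algebra in hand, one sees algebraically that $\B_k$ tests admissibility. They note that this argument does not give minimality. Their subsequent paper \cite{CPmulti} develops the dualities further.

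We prove the whole theorem directly, as Theorem~\ref{thm:main}. A change of coordinates gives one description of $\B_k$ for both parities. In it the non-negative elements form a chain, and this chain generates $\B_k$. A recursively defined substitution reproduces the chain inside a free algebra. Finally, an endomorphism that identifies any two members of the chain must identify the lowest two, and this yields minimality. The dualities of \cite{CP}, which have their own interest, are neither used nor reproved.

Several ingredients come from earlier work. The algebras $\B_k$ and their generators are those of \cite{CP}, and our `staircases' are the points of the test spaces found there. Terms mapping all tuples onto staircases appear in \cite[Section~8]{CP}; those terms sort their arguments, which we do not need to do. From \cite{MR13} we take the general plan: find a subalgebra of a free algebra that maps onto the generating algebra, and show that it is subdirectly irreducible relative to the quasivariety it generates. Building retracts of free algebras by substitutions is a standard technique \cite{Gh97}, and the use of $\bigwedge_r(x_r\to x_r)$ in place of a truth constant is familiar in relevant logic. Krawczyk \cite{Kr24} has announced an algebraic description of the structurally complete extensions of R-mingle, among which are the logics of the algebras $\B_k$. We know that work only in abstract, and claim no priority for the by-product recorded in Corollary~\ref{cor:RM}.

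Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:B} introduces $\B_k$ and its generators, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:compare}, on which the proof does not depend, matches our description with those in \cite{CP} and gives an application to R-mingle itself.

\section{Sugihara chains and admissibility: preliminaries}\label{sec:prelim}

The algebra $\Z=(Z;\wedge,\vee,\to,\neg)$ is the chain of integers, with $\neg a=-a$ and
\[
a\to b=\begin{cases}(-a)\vee b&\text{if }a\leq b,\\ (-a)\wedge b&\text{if }a>b.\end{cases}
\]
It generates the variety $\SA$ of \emph{Sugihara algebras}. We write $|x|$ for the term $x\to x$, which gives the absolute value in $\Z$. Every non-empty subset closed under $\neg$ is a subalgebra. In particular we have the subalgebras $\Z_{2n+1}=\{-n,\dots,n\}$ and $\Z_{2n}=\Z_{2n+1}\setminus\{0\}$. Put $\SA_k=\ISP(\Z_k)$. The quasivariety $\SA_1$ is trivial, so we assume that $k\geq2$.

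\begin{lem}[homomorphisms]\label{lem:hom}
Let $\C$ be a subalgebra of $\Z$ and let $h\colon\C\to\Z$ preserve order and $\neg$. Suppose that $h(a)=h(b)$ with $a\neq b$ happens only when $h(a)=0$. Then $h$ is a homomorphism.
\end{lem}

\begin{proof}
The map preserves $\wedge$, $\vee$ and $\neg$. Hence it preserves $a\to b$, except possibly when $a>b$ and $h(a)=h(b)$. In that case $h(a)=h(b)=0$, so $h(a\to b)=0=h(a)\to h(b)$.
\end{proof}

Thus $g(a)=a-\sgn a$ defines an endomorphism of $\Z$. The kernel of $g^i$ is the congruence $\approx_i$ given by
\[
a\approx_i b\iff a=b\ \text{ or }\ |a|,|b|\leq i .
\]

A quasi-identity is \emph{admissible} in $\SA_k$ if every substitution that turns its premises into identities of $\Z_k$ does the same to its conclusion. Equivalently, it holds in $\F_k(\omega)$, where $\F_k(\kappa)$ is the free algebra of $\SA_k$ on $\kappa$ generators. A class $\K$ of algebras \emph{tests admissibility} in $\SA_k$ if the quasi-identities valid in $\K$ are exactly the admissible ones. Following \cite{MR13}, finite sets of finite algebras are compared by listing the sizes of their members in decreasing order and comparing the lists lexicographically. To say that $\B$ is the \emph{admissibility algebra} is to say that $\{\B\}$ is, up to isomorphism, the unique least such set that tests admissibility.

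We need two textbook facts \cite[Chapters~II and~V]{BS81}. An algebra $\B$ with the same identities as $\Z_k$ has $\F_k(\omega)\in\ISP(\B)$. If $\B$ is finite, then every non-trivial algebra satisfying the quasi-identities of $\B$ belongs to $\ISP(\B)$.

\section{The algebras $\B_k$: elements and generators}\label{sec:B}

Fix $k\in\{2n,2n+1\}$, where $n\geq1$. Let
\[
I=\{\ell,\dots,n\}
\]
be the set of non-negative elements of $\Z_k$, so that $\ell=1$ if $k$ is even and $\ell=0$ if $k$ is odd. Put $s=|I|$. For $i\in I$, let $\C_i$ be the subalgebra $\{c\in\Z_k\mid |c|\geq i\}$.

\begin{df}\label{df:B}
$\B_k=\bigl\{\,a\in\prod_{i\in I}\C_i\bigm| a_i\approx_i a_\ell\text{ for all }i\in I\,\bigr\}$.
\end{df}

This is a subalgebra of $\Z_k^I$, because each $\approx_i$ is a congruence. Call $|a_\ell|$ the \emph{rank} of $a$. By the definition, the elements of rank $r$ are the tuples with
\begin{equation}\label{eq:rank}
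a_i=a_\ell=\pm r\quad\text{for }i<r,\qquad\qquad |a_i|=i\quad\text{for }i\geq r .
\end{equation}
For example, with $\varepsilon=\pm1$ and all other signs independent,
\begin{align*}
\B_5&\text{ consists of }(0,\pm1,\pm2),\ (\pm1,\pm1,\pm2),\ (2\varepsilon,2\varepsilon,\pm2),\\
\B_6&\text{ consists of }(\pm1,\pm2,\pm3),\ (\pm2,\pm2,\pm3),\ (3\varepsilon,3\varepsilon,\pm3).
\end{align*}
There are $2^n$ elements of rank $\ell$ and $2^{n-r+2}$ of each rank $r>\ell$. Summing,
\[
|\B_{2n}|=3\cdot2^n-4\qquad\text{and}\qquad|\B_{2n+1}|=5\cdot2^n-4 .
\]

By \eqref{eq:rank}, the elements satisfying $|a|=a$ form a chain $b_\ell<\dots<b_n$, where
\[
(b_r)_i=\max(r,i).
\]
For $\ell\leq j<n$, put $d_j=b_{j+1}\to b_j$. Then
\begin{equation}\label{eq:d}
(d_j)_i=\begin{cases}-(j+1)&\text{if }i\leq j,\\ i&\text{if }i>j.\end{cases}
\end{equation}

\begin{lem}[generators]\label{lem:gen}
The elements $b_\ell,\dots,b_n$ generate $\B_k$.
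\end{lem}

\begin{proof}
Fix $r\in I$. By \eqref{eq:rank}, an element of rank $r$ is obtained from $b_r$ by choosing a sign for each of the blocks of coordinates
\[
\{\ell,\dots,r-1\},\ \{r\},\ \{r+1\},\ \dots,\ \{n\}.
\]
(Omit the first block if $r=\ell$, and omit $\{0\}$ too if $r=0$.) Identify such an element with the set of blocks on which it is positive. Then $\wedge$, $\vee$ and $\neg$ become intersection, union and complement, and $b_r$ becomes the set of all blocks.

If $\max(\ell,r-1)\leq j<n$, then \eqref{eq:d} shows that $d_j\vee\neg b_r$ is $b_r$ with the signs of the coordinates $i\leq j$ reversed. These elements, together with $b_r$ and $\neg b_r$, give all the final segments of the list of blocks. The final segments of a finite list generate its power set as a Boolean algebra.
\end{proof}

\section{Admissibility algebras: embedding and minimality}\label{sec:main}

We first place $\B_k$ inside a free algebra. Call $u\in\Z_k^I$ a \emph{staircase} if, for some $i\in I$,
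\begin{equation}\label{eq:stair}
0\leq u_\ell=\dots=u_i<u_{i+1}<\dots<u_n .
\end{equation}
The $i$th coordinates of $b_\ell,\dots,b_n$ form the staircase $v_i=(i,\dots,i,i+1,\dots,n)$.

Take variables $x_r$ for $r\in I$. Put $m=\bigwedge_{r\in I}|x_r|$, and define terms by downward recursion:
\[
t_n=|x_n|,\qquad t_r=m\vee\bigl(|x_r|\wedge\neg(t_{r+1}\to|x_r|)\bigr)\quad(\ell\leq r<n).
\]

\begin{prop}[embedding]\label{prop:embed}
The assignment $b_r\mapsto t_r$ extends to an embedding of $\B_k$ in $\F_k(s)$.
\end{prop}

\begin{proof}
\textit{Claim 1: the map $t=(t_\ell,\dots,t_n)$ sends every tuple in $\Z_k^I$ to a staircase and fixes every staircase.}

For integers $p,q\geq0$, the value of $q\wedge\neg(p\to q)$ is $q$ if $q<p$ and is $-q$ otherwise. So under any evaluation each $t_r$ is at least $m\geq0$, and for $r<n$
\begin{equation}\label{eq:t}
t_r=\begin{cases}|x_r|&\text{if }|x_r|<t_{r+1},\\ m&\text{otherwise.}\end{cases}
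\end{equation}
Thus $m\leq t_r\leq t_{r+1}$, and $t_r=t_{r+1}$ only if both equal $m$. Hence the values of $t$ are staircases. If $x$ is itself a staircase, then $m=x_\ell$, and \eqref{eq:t} gives $t_r=x_r$ by downward induction.

\smallskip
\textit{Claim 2: terms that agree at $v_\ell,\dots,v_n$ agree at every staircase.}

Let $u$ and $i$ be as in \eqref{eq:stair}. Define $h\colon\C_i\to\Z_k$ by $h(\pm r)=\pm u_r$ for $i\leq r\leq n$. This is unambiguous, since if $i=0$ then $0\leq u_0<\dots<u_n\leq n$ forces $u_0=0$. The map $h$ preserves order and $\neg$. The only distinct elements it can identify are $i$ and $-i$, which then go to $0$. By Lemma~\ref{lem:hom} it is a homomorphism. It carries $v_i$ to $u$, and the claim follows.

\smallskip
Now let $\varphi$ and $\psi$ be terms in $x_\ell,\dots,x_n$. By the two claims,
\begin{align*}
\varphi(b_\ell,\dots,b_n)=\psi(b_\ell,\dots,b_n)\text{ in }\B_k
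&\iff\varphi\text{ and }\psi\text{ agree at }v_\ell,\dots,v_n\\
&\iff\varphi\text{ and }\psi\text{ agree at every staircase}\\
&\iff\varphi(t_\ell,\dots,t_n)=\psi(t_\ell,\dots,t_n)\text{ in }\F_k(s).
\end{align*}
Since the $b_r$ generate $\B_k$, the proposition is proved.
\end{proof}

The next lemma is the source of minimality.

\begin{lem}[rigidity]\label{lem:rigid}
There are distinct $p,q\in\B_k$ such that the identity map is the only endomorphism $\eta$ of $\B_k$ with $\eta(p)\neq\eta(q)$.
\end{lem}

\begin{proof}
The chain $b_\ell<\dots<b_n$ is defined by the equation $|x|=x$, so any endomorphism $\eta$ maps it into itself, preserving order. If $\eta$ is injective on this finite chain, then it fixes each $b_r$, and so is the identity by Lemma~\ref{lem:gen}. If $k=2$ the chain is a singleton, and any $p\neq q$ will do.

Otherwise take $p=b_\ell$ and $q=b_{\ell+1}$. If $\eta$ is not the identity, then $\eta(b_j)=\eta(b_{j+1})$ for some $j$. Hence $\eta(d_j)=\eta(b_{j+1}\to b_{j+1})=\eta(b_{j+1})$. But $d_j\leq b_\ell$ by \eqref{eq:d}. Therefore
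\[
\eta(b_\ell)\leq\eta(b_{\ell+1})\leq\eta(b_{j+1})=\eta(d_j)\leq\eta(b_\ell),
\]
and $\eta(p)=\eta(q)$.
\end{proof}

\begin{thm}[Cabrer and Priestley \cite{CP}]\label{thm:main}
For every $k\geq2$, the algebra $\B_k$ is the admissibility algebra of $\SA_k$. More precisely:
\begin{enumerate}
\item[\rm(i)] $\B_k$ is a retract of $\F_k(s)$ and has $\Z_k$ as a homomorphic image;
\item[\rm(ii)] $\ISP(\B_k)=\ISP(\F_k(s))=\ISP(\F_k(\omega))$, so a quasi-identity is admissible in $\SA_k$ if and only if it holds in $\B_k$;
\item[\rm(iii)] every class $\K$ that tests admissibility in $\SA_k$ has a member of which $\B_k$ is a retract.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $t$ fixes each $v_i$, the homomorphism $\F_k(s)\to\B_k$ with $x_r\mapsto b_r$ sends $t_r$ to $b_r$. So it is left inverse to the embedding of Proposition~\ref{prop:embed}. The projection $a\mapsto a_\ell$ sends $b_r$ to $r$, and so maps $\B_k$ onto $\Z_k$.

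(ii) As $\B_k$ is a subalgebra of a power of $\Z_k$ and maps onto $\Z_k$, the two algebras have the same identities. Hence $\F_k(\omega)\in\ISP(\B_k)$. In the other direction, $\B_k$ embeds in $\F_k(s)$, which embeds in $\F_k(\omega)$.

(iii) By (ii), $\K$ and $\B_k$ satisfy the same quasi-identities. Let $p,q$ be as in Lemma~\ref{lem:rigid}, and take a variable $y_a$ for each $a\in\B_k$. Consider the quasi-identity whose premises are the operation tables of $\B_k$ (that is, $y_a\wedge y_b=y_{a\wedge b}$, and so on) and whose conclusion is $y_p=y_q$. It fails in $\B_k$, and hence in some $\A\in\K$. This means that some homomorphism $\alpha\colon\B_k\to\A$ has $\alpha(p)\neq\alpha(q)$. Since $\A\in\ISP(\B_k)$, some homomorphism $\beta\colon\A\to\B_k$ has $\beta\alpha(p)\neq\beta\alpha(q)$. By Lemma~\ref{lem:rigid}, $\beta\alpha$ is the identity.

By (iii), a set of finite algebras that tests admissibility contains either a copy of $\B_k$ or an algebra with more elements. So $\{\B_k\}$ is the unique least such set.
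\end{proof}

\section{Admissibility algebras and test spaces: comparison and an application}\label{sec:compare}

Propositions~5.5 and~7.5 of \cite{CP} present the admissibility algebra in two ways: as a set of tuples, and as the dual of a test space. We recover both.

For $1\leq i\leq n$, the map $g^{i-1}$ is an isomorphism from $\C_i$ onto $\Z_{2(n+1-i)}$. Given $a\in\B_k$, put $c_{n+1-i}=g^{i-1}(a_i)$, and put $c_{n+1}=a_0$ if $k$ is odd. By \eqref{eq:rank}, this identifies $\B_{2n}$ with the subalgebra of $\Z_2\times\Z_4\times\dots\times\Z_{2n}$ consisting of the tuples
\[
(\underbrace{\pm1,\dots,\pm1}_{n+1-r},2\varepsilon,3\varepsilon,\dots,r\varepsilon)\qquad(1\leq r\leq n,\ \varepsilon=\pm1).
\]
It identifies $\B_{2n+1}$ with the set of these tuples extended by any $c_{n+1}\in\Z_{2n+1}$ such that $g(c_{n+1})=g(c_n)$. These are the algebras of \cite{CP}.\footnote{Read literally, the conditions printed in the arXiv version of those two propositions also tie $\varepsilon$ to the sign of the last entry $\pm1$. This is a slip in an index range, as $(1,2)\to(1,1)=(1,-2)$ shows. The recursive description and the cardinalities in \cite[Section~8]{CP} are those of the algebras described here.}

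The test space $\Y$ of \cite{CP} is the set of staircases, with the following structure lifted pointwise from $\Z_k$.
\begin{itemize}
\item For all $k$: the partial maps $f_r$ ($2\leq r\leq n$), where $f_r$ has domain $\Z_k\setminus\{\pm r\}$, sends $\pm(r-1)$ to $\pm r$, and fixes the rest of its domain.
\item For odd $k$: the map $g$, the identity maps on $\Z_k\setminus\{0\}$ and $\Z_k\setminus\{\pm1\}$, and the constant $0$.
\item For even $k$: the restriction of $g$ to $\Z_k\setminus\{\pm1\}$, and the relations $\approx_1,\dots,\approx_{n-1}$.
\end{itemize}
Its dual $\E(\Y)$ is the subalgebra of $\Z_k^{\Y}$ consisting of the maps that preserve this structure, including the domains of the partial maps.

\begin{prop}[dual of the test space]\label{prop:EY}
The map $e\mapsto(e(v_i))_{i\in I}$ is an isomorphism from $\E(\Y)$ onto $\B_k$.
\end{prop}

\begin{proof}
Let $e\in\E(\Y)$. For $\ell\leq r<i$, the entries of $v_i$ lie in $\Z_k\setminus\{\pm r\}$, which is the domain of one of the partial maps. Hence $e(v_i)\in\C_i$. Also $e$ preserves $\approx_i$ (for odd $k$, because it preserves $g^i$), and $v_i\approx_i v_\ell$. So we have a homomorphism into $\B_k$. It sends the $r$th coordinate projection to $b_r$, and is therefore onto by Lemma~\ref{lem:gen}.

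A staircase $u$ as in \eqref{eq:stair} has $u_i\leq i$. It can be reached from $v_i$ by applying $g^{i-u_i}$ and then using the maps $f_r$ to raise the entries to their required values, largest first. So $e$ is determined by its values at the $v_i$.
\end{proof}

Finally, in the even case our argument applies to the whole variety of Sugihara algebras.

\begin{coro}[admissibility for R-mingle]\label{cor:RM}
Each $\B_{2n}$ embeds in a free algebra of $\SA$. A quasi-identity is admissible in $\SA$ if and only if it holds in $\B_{2n}$ for every $n\geq1$.
\end{coro}

\begin{proof}
The proof of Proposition~\ref{prop:embed} uses the bound $u_n\leq n$ only when $i=0$. For even $k$ this case does not arise, so the proof remains valid for tuples and staircases in $\Z^I$. This gives the embedding, and hence the `only if' assertion.

Conversely, let a quasi-identity hold in every $\B_{2n}$, and let a substitution turn its premises into identities of $\Z$. Then its conclusion becomes an identity of every $\B_{2n}$. It is thus an identity of the homomorphic images $\Z_{2n}$ and $g(\Z_{2n})=\Z_{2n-1}$ for every $n$, and so of $\Z$.
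\end{proof}

\end{document}
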